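# Ultimate Precision of the Pixelated Measurement of an Optical Frequency Comb

Claude

*Autonomous unpublished manuscript*

**Abstract.** A grating and a detector array read the mean energy and the central frequency of an optical frequency comb in a single shot. We determine how precise this measurement can be when every quantum state and every pixel layout is allowed. For pulses of $N$ photons and rms duration $\tau$, counted on $K$ pixels with efficiency $\eta$, the smallest frequency error is, within universal factors, $\tau^{-1}\max\{N^{-1},\,K^{-1/2}N^{-3/4},\,\sqrt{(1-\eta)/\eta N}\}$. A fixed array therefore cannot reach the Heisenberg limit, for which of order $\sqrt N$ pixels are necessary and sufficient. Without loss and for $K\ll\sqrt N$, we obtain the exact asymptotic error, $2^{5/4}3^{-9/8}(K-1)^{-1/2}N^{-3/4}/\tau$. The probes that reach these limits also give the mean energy at its own quantum limit.

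## I. Introduction

Frequency combs are now precise enough for photon noise to limit their use, and squeezed light has been applied to reduce this noise [1,2]. Cai *et al.* [1] dispersed a comb onto eight photodiodes, forming a multi-pixel spectrally resolved (MPSR) detector. They improved the signal-to-noise ratios of the mean energy and the central frequency by 19% and 15%. The two gains required different settings, since the corresponding modes were squeezed in opposite quadratures.

The limits for an unrestricted receiver have since been established within the theory of mode parameters [3]. Reichert, Sanz and Fabre [4] identified photon number and pulse duration as the resources for frequency estimation, and gave Gaussian probes that reach the Heisenberg limit with homodyne detection. Novák *et al.* [5] found the optimal two-mode probes for the equivalent problem of beam displacement. For pixelated intensity detection, it is known which mode should be squeezed [6,7], and a split detector was shown to allow Heisenberg scaling [8]. Pixelation has also been analyzed for independent photons and photon pairs [9], and a homodyne signal sorted into only two bins retains Heisenberg scaling [10].

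However, the squeezed modes of Refs. [6–8] jump at the pixel edges, and in the spectral setting such modes have infinite rms duration. To our knowledge, the best precision of a pixel array at a given photon number and duration has not been determined. Here we determine it, over all probe states, including non-Gaussian states and states entangled with an idler. We find that the number of pixels changes the scaling with photon number. We also construct probes that reach the limit while measuring the energy optimally. The work is entirely analytical.

## II. The Quantum Cramér-Rao Bound of Pixelated Measurements

As in Ref. [1], the teeth of the comb are not resolved, and we consider one pulse. Frequencies are counted from the nominal carrier. An $N$-photon probe is a normalized wave function $\psi(\omega_1,\dots,\omega_N)$ with values in an auxiliary Hilbert space $\mathcal H$. This space purifies mixed states and holds any idler. With $\partial_i=\partial/\partial\omega_i$ and the time origin at the center of the pulse, the rms duration $\tau$ of the mean intensity is given by

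$$T=\sum_i\|\partial_i\psi\|^2=N\tau^2 . \tag{1}$$

A frequency shift $\theta$ translates every $\omega_i$. Each photon is then detected with probability $\eta$, and a change of mean energy is modeled as a change of $\eta$. We write $\Lambda=(1-\eta)/\eta$.

The detector has $q=K-1\ge1$ edges $\nu_1<\dots<\nu_q$, and counts the photons in each of the $K$ intervals that they define. Any measurement may then be made on $\mathcal H$. An observable is thus a self-adjoint operator $X$ on $\mathcal H$ that depends on the counts. The Fisher information at $\theta=0$ and the Cramér-Rao sensitivity are

$$F=\sup_X\frac{(\partial_\theta\langle X\rangle)^2}{\langle X^2\rangle},\qquad \delta\omega=F^{-1/2}. \tag{2}$$

By truncation, the supremum may be restricted to bounded $X$. We use the same definitions for unnormalized states, so that $F$ and $T$ are both quadratic in $\psi$.

Let $\delta\omega_{\min}$ be the infimum of $\delta\omega$ over all probes of duration $\tau$ and all positions of the edges. Rescaling the frequency axis shows that $(\tau\,\delta\omega_{\min})^{-2}=N\sup F/T$, where the supremum is over all durations.

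**Result 1.** *For all $N\ge1$, $K\ge2$ and $0<\eta\le1$,*

$$(\tau\,\delta\omega_{\min})^2\ \ge\ \frac{\Lambda}{4N}+\max\Big\{\frac1{4N^2},\ \frac1{50\,q\,N^{3/2}}\Big\}, \tag{3}$$

$$\tau\,\delta\omega_{\min}\ \le\ \frac\pi2\sqrt{\frac\Lambda N}+\max\Big\{\frac1N,\ \frac{1.35}{K^{1/2}N^{3/4}}\Big\}. \tag{4}$$

*The bound (4) is achieved by a linear estimator. The same shot gives an uncorrelated estimate of $\eta$ with the smallest possible variance, $\eta(1-\eta)/N$.*

**Result 2.** *Let $\eta=1$ and $N\to\infty$. If $K/\sqrt N\to0$, then*

$$\tau\,\delta\omega_{\min}=\frac{1+o(1)}{\sqrt{c_*\,q}\;N^{3/4}},\qquad c_*=\frac{3^{9/4}}{2^{5/2}}\approx2.094 . \tag{5}$$

*If $K/\sqrt N\to\infty$, then $\tau\,\delta\omega_{\min}=(1+o(1))/(2N)$.*

The Heisenberg and loss terms of Eq. (3) are familiar for unrestricted receivers [4,11,12]. The term that depends on $q$, its attainability and the constant $c_*$ are the new results. The exponent $3/4$ also occurs in Caves's interferometer [13], where a better use of the same counts removes it [14]. Here it holds for every state and every use of the counts.

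Section III proves Eq. (3), and Sec. IV proves the rest of Result 1 and the last statement of Result 2. Equation (5) is proved in the appendices.

## III. Model of the MPSR Detector as a Probe of Its Edges

The counts change only when photons cross an edge. We use this to replace the shift by a deformation confined near the edges. We take $\eta=1$ until the last paragraph of this section, and set $m=q\sqrt N$.

*Local deformations.* For a real, bounded Lipschitz function $v$, define

$$D_v=\sum_i v(\omega_i)\partial_i,\qquad A_v=\sum_i v'(\omega_i),\qquad G_v=D_v+\tfrac12A_v .$$

If $v(\nu_k)=1$ at every edge, then

$$F\le4\|G_v\psi\|^2 . \tag{6}$$

To see this, start from $\partial_\theta\langle X\rangle=-2\,\mathrm{Re}\langle X\psi,G_1\psi\rangle$. The edges cut $\mathbb R^N$ into boxes on which $X$ is constant. On each box, the integrand of $2\,\mathrm{Re}\langle X\psi,G_{1-v}\psi\rangle$ is $\sum_i\partial_i[(1-v(\omega_i))(\psi,X\psi)_{\mathcal H}]$. Its integral vanishes because $1-v$ is zero on the faces. Hence $G_1$ can be replaced by $G_v$, and the Cauchy-Schwarz inequality gives Eq. (6). The choice $v=1$ gives the Heisenberg bound $F\le4NT$.

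Let $\rho(\omega)$ be the mean spectrum, with $\int\rho=N$. Integration by parts gives

$$2\,\mathrm{Re}\langle G_g\psi,A_v\psi\rangle=-\int g\,v''\rho . \tag{7}$$

For any bounded $g$ we also have, as in Ref. [15],

$$\Big|\int g\rho'\Big|=2\,|\mathrm{Re}\langle\psi,D_g\psi\rangle|\le2\Big(T\int g^2\rho\Big)^{1/2}. \tag{8}$$

Let $\rho_*=\rho(\omega_*)$ be the maximum of $\rho$, and let $g_*(\omega)=\mathrm{sgn}(\omega_*-\omega)$. Since $\int g_*\rho'=2\rho_*$,

$$\rho_*\le\|D_{g_*}\psi\|\le\sqrt{NT}. \tag{9}$$

*States with a definite scale.* Let $d(\omega)$ be the distance from $\omega$ to the nearest edge. For an integer $3\le M\le N$, let $\ell$ be the average of the $M$ smallest values of $d(\omega_i)$. Suppose that a normalized state is supported where $a\le\ell\le ea$, with $e$ Euler's number.

On this support, $\sum_i(2ea-d(\omega_i))_+\ge Mea$. The mean of the left side is at most $q\rho_*(2ea)^2$, so

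$$M\le4ea\,q\rho_*\le4ea\,m\sqrt T . \tag{10}$$

Take $v=\cos(\pi d/2a)$ for $d<a$, and $v=0$ elsewhere. Fewer than $M$ photons have $d<a$, so $\|D_v\psi\|^2\le MT$. All kinks of $v$ are convex, so $-vv''\le(\pi/2a)^2v^2$ as measures. Moreover, $\int v^2\le qa$. By Eq. (7),

$$4\|G_v\psi\|^2=4\|D_v\psi\|^2-\|A_v\psi\|^2-2\int vv''\rho .$$

Equations (6), (9) and (10) now give

$$F\le4MT+\frac{\pi^2m\sqrt T}{2a}\le\Big(4M+\frac{2\pi^2e\,m^2}{M}\Big)T . \tag{11}$$

*Arbitrary states.* We split a general state by the IMS localization method [16]. Let $\chi(x)=\sqrt2\cos\pi x$ for $|x|\le1/2$, and zero otherwise. For real functions $L_j$ of the frequencies, set $\psi_y=\psi\prod_j\chi(L_j-y_j)$. Each $L_j$ varies by at most 1 on the support of $\psi_y$, and

$$F\le\int F_y\,dy,\qquad \int T_y\,dy=T+\pi^2\sum_j\langle|\nabla L_j|^2\rangle . \tag{12}$$

The first relation follows from the Cauchy-Schwarz inequality, because both $\partial_\theta\langle X\rangle$ and $\langle X^2\rangle$ are integrals of their values in $\psi_y$. The second uses $\int\chi^2=1$, $\int\chi\chi'=0$ and $\int\chi'^2=\pi^2$.

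Choose the single function $L=\ln\ell$, for which $|\nabla L|^2=1/(M\ell^2)$ almost everywhere. Its mean is finite. Indeed, $\ell^{-2}$ is at most $M^2$ times a finite sum of terms $[\sum_{i\in I}(\omega_i-\nu_{k_i})^2]^{-1}$ with $|I|=M$, and Hardy's inequality in $\mathbb R^M$ applies to each term.

Every piece $\psi_y$ has a definite scale, so Eq. (10) gives $\langle\ell^{-2}\rangle_y\le16e^2m^2T_y/M^2$. Inserting this in Eq. (12),

$$(1-\zeta)\int T_y\,dy\le T,\qquad \zeta=\frac{16\pi^2e^2m^2}{M^3}. \tag{13}$$

If $\sqrt N\le12.5\,q$, the Heisenberg bound already gives $F\le50\,mT$. Otherwise $m>12.5$, and we take $M=\lceil8m\rceil\le N$. Then $\zeta<0.19$, and Eq. (11) gives $F_y\le39.1\,mT_y$. Hence, in all cases,

$$F\le50\,q\sqrt N\,T . \tag{14}$$

*Loss.* We adapt the argument of Ref. [12]. Let $\xi_i\in\{0,1\}$ indicate that photon $i$ is detected. Let $X$ depend on the detected counts, and let $\bar X$ be its average over $\xi$. The operator $\bar X$ is an observable of the lossless detector and has the same slope $s=\partial_\theta\langle X\rangle$. Thus $s^2\le F_{\eta=1}\langle\bar X^2\rangle$.

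If photon $i$ is lost, $X$ does not depend on $\omega_i$, so $\mathrm{Re}\langle X\psi,\partial_i\psi\rangle=0$. Therefore

$$s=-2\,\mathbb E_\xi\,\mathrm{Re}\Big\langle(X-\bar X)\psi,\ \sum_i\frac{\xi_i-\eta}{1-\eta}\,\partial_i\psi\Big\rangle .$$

Subtracting $\bar X$ is allowed because the coefficients have zero mean. They are independent and have variance $1/\Lambda$, so $s^2\le(4T/\Lambda)\langle(X-\bar X)^2\rangle$. Adding the two contributions to $\langle X^2\rangle$ gives

$$\frac1F\ge\frac1{F_{\eta=1}}+\frac{\Lambda}{4T}.$$

With Eq. (14) and the Heisenberg bound, this proves Eq. (3).

## IV. Probe Design and Simultaneous Measurement

Let $N$ photons occupy a real mode $u(\omega)$ of duration $\tau_0=\|u'\|$. Before the shift, a Gaussian meter makes a nondemolition measurement [17] of $\sum_if(\omega_i)$ with resolution $\sigma$. With $y$ the meter coordinate, the probe is

$$\psi\propto\prod_iu(\omega_i)\,\exp\Big[-\frac{(y-\sum_if(\omega_i))^2}{4\sigma^2}\Big].$$

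Overlines now denote averages with weight $u^2$. The mean spectrum is unchanged, but the back-action lengthens the pulse:

$$\tau^2=\tau_0^2+\frac{\overline{f'^2}}{4\sigma^2}. \tag{15}$$

Let $h(\omega)$ be a step function of pixel weights, with jumps $h_k$ at the edges, and let $\bar h=\bar f=0$. We use the linear observable $X=\eta^{-1}\sum_i\xi_ih(\omega_i)-y$. Its slope is $NS$, where $S=\sum_kh_ku(\nu_k)^2$. The frequencies are independent, and $y$ is $\sum_if(\omega_i)$ plus independent noise. The error of this estimator is therefore exactly

$$\delta\omega^2=\frac{\overline{(h-f)^2}+\Lambda\,\overline{h^2}+\sigma^2/N}{NS^2}. \tag{16}$$

Optimizing $\sigma$ gives

$$\tau\,\delta\omega=\frac1{S\sqrt N}\left[\tau_0\sqrt{\overline{(h-f)^2}+\Lambda\,\overline{h^2}}+\sqrt{\frac{\overline{f'^2}}{4N}}\right]. \tag{17}$$

The function $f$ must follow the steps of $h$ to remove the noise, but it must be smooth to keep the pulse short.

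*Mean energy.* The total count is binomial, so it estimates $\eta$ with variance $\eta(1-\eta)/N$. No probe of mean photon number $N$ does better, even with an idler [18]. The total count does not depend on $\theta$, and $\langle X\rangle$ vanishes at $\theta=0$ for every transmission. Their covariance is $N(\bar h-\eta\bar f)=0$. The two measurements thus do not compete.

*A uniform array.* Take $u=\cos(\pi\omega/2)$ on $[-1,1]$, so that $\tau_0=\pi/2$. Divide this interval into $K$ pixels of width $w=2/K$, and let $h$ be the center of each pixel. Obtain $f$ by replacing each jump of $h$ with a centered linear ramp of width $b\le w$.

The identity $\sum_{k=0}^{K-1}\sin^2(\pi k/K+x)=1/w$ gives

$$S=1,\qquad \overline{(h-f)^2}\le\frac{wb}{12},\qquad \overline{f'^2}\le\frac wb .$$

Since $\overline{h^2}\le1$, Eq. (17) yields

$$\tau\,\delta\omega\le\frac1{\sqrt N}\left[\frac\pi2\sqrt\Lambda+\frac\pi2\sqrt{\frac{wb}{12}}+\sqrt{\frac{w}{4bN}}\right].$$

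The last two terms are equal at $b_0=2\sqrt3/(\pi\sqrt N)$. If $b_0\le w$, their sum at $b=b_0$ is $(\pi/\sqrt3K)^{1/2}N^{-1/4}$. Otherwise their sum at $b=w$ is at most $N^{-1/2}$. This proves Eq. (4).

For $b=w$ and $\eta=1$ we get $\tau\,\delta\omega\le1/(2N)+\pi/(2\sqrt3K\sqrt N)$. With Eq. (3), this proves the last statement of Result 2.

*A given comb and a given array.* Fix the edges, a mode $u$ with $S>0$ for unit jumps, and a duration $\tau>\tau_0$. Let $f$ be the convolution of $h$ with $e^{-|\omega|/b}/2b$, with its mean subtracted. As $b\to0$, we have $\overline{(h-f)^2}\simeq Sb/4$ and $\overline{f'^2}\simeq S/4b$. For $\eta=1$ and $b^{-2}=4N(\tau^2-\tau_0^2)$, Eqs. (15) and (16) give

$$\delta\omega^2\simeq\frac1{4S\sqrt{\tau^2-\tau_0^2}\;N^{3/2}} . \tag{18}$$

The optimal exponent is thus available with the Gaussian spectrum and the eight pixels of Ref. [1].

For $u^2=\tau_0e^{-2\tau_0|\omega|}$ with edges close to the peak, $S$ approaches $q\tau_0$. Taking $\tau_0=\tau/\sqrt2$ then gives Eq. (5) with 2 in place of $c_*$. For fixed $K$, a single meter therefore comes within 2.4% of the smallest possible error.

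## V. Conclusions and Discussions

We have found the quantum limit of spectrally resolved photon counting for all photon numbers, pixel numbers and efficiencies, within universal factors. Without loss, we have found its exact asymptotic value on both sides of $K\sim\sqrt N$. Energy and frequency can be measured at their limits together, with errors whose scaling improves on shot noise. The same results hold for beam displacement, with $\tau$ replaced by the rms transverse wave number. In particular, the Heisenberg scaling of a split detector [8] requires this resource to grow at least as $N^{1/4}$.

The pixel term exceeds the loss term when $\sqrt N\lesssim4/(c_*q\Lambda)$. For a split detector with 99% efficiency, this extends to a few times $10^4$ photons. At the power and the 70% efficiency of Ref. [1], loss dominates. Equation (16) then improves both sensitivities at once by a factor approaching $(1-\eta)^{-1/2}\approx1.8$, relative to coherent light with the same weights. Ideal squeezing of both detection modes would give the same factor.

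The sensitivities are local, and the shift acts on the whole probe, as a Doppler shift does. Our probes require number states and nondemolition couplings, which are far more demanding than squeezed vacuum. The constant 50 is not optimized. The exact constant remains open when $K$ is proportional to $\sqrt N$, and when the pixel and loss terms are comparable.

## Appendix A: No probe exceeds $c_*$

We show that $\limsup F/(mT)\le c_*$ when $\eta=1$, $N\to\infty$ and $m/N\to0$. Since $c_*>2$, it suffices to consider sequences along which $F/(mT)$ tends to a limit larger than 2.

*Fixing the scale.* Take $M=\lceil m/4\rceil$, so that $\zeta\to0$ in Eq. (13). Some piece $\psi_y$ has a ratio $F/T$ at least $1-o(1)$ times the original one. We replace $\psi$ by this piece, normalize it, and choose units in which $a=1$.

Set $R=q\rho_*$. For $m\ge8$, Eqs. (9)–(11) show that every normalized state supported in $1\le\ell\le e$ with $F\ge2mT$ obeys

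$$\frac1{16e}\le\frac Rm\le\sqrt T\le\pi^2 . \tag{A1}$$

By Eq. (14), $F/m$ is then also bounded above and below.

*Test functions.* For $s=2\kappa^2>0$, let $v_s$ minimize $\int(v''^2+s^2v^2)$ subject to $v=1$ and $v'=0$ at every edge. Call the minimum $I(s)$; it increases with $s$. Between edges, $v_s''''=-s^2v_s$, and the minimum on each interval equals $s^2\int v_s$.

On the two outer pixels, $v_s=e^{-\kappa d}(\cos\kappa d+\sin\kappa d)$. On an inner pixel of width $w$, put $z=\kappa w$ and measure $x$ from the center. Then

$$v_s=\alpha_+\cosh\kappa x\cos\kappa x+\alpha_-\sinh\kappa x\sin\kappa x,\qquad \alpha_\pm=2\,\frac{\cosh\frac z2\sin\frac z2\pm\sinh\frac z2\cos\frac z2}{\sinh z+\sin z}.$$

Since $\alpha_+^2+\alpha_-^2=O(e^{-z})$ uniformly in $z>0$, the functions $v_s,v_s',v_s''$ are bounded by $C_se^{-\kappa d}$, whatever the edges. Integration gives

$$I(s)=2\sqrt2\,s^{3/2}Q(s),\qquad Q(s)=1+\sum_{j=1}^{q-1}\beta(\kappa w_j),\qquad \beta(z)=\frac{\cosh z-\cos z}{\sinh z+\sin z}, \tag{A2}$$

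where the $w_j$ are the inner widths.

We will need the inequalities

$$0<\beta<2,\qquad \int_0^{z_0}z\,[\beta(z)-1]\,dz\le0\quad\text{for all }z_0>0 . \tag{A3}$$

Comparing with the trial function $v=1$ gives $\beta\le z/2$. This proves Eq. (A3) up to $z_0=2$, where the integral is at most $-2/3$.

For $z\ge2$, we have $\sinh z+\sin z\ge0.48\,e^z$, and the numerator of $\beta-1$ is $e^{-z}-\cos z-\sin z$. This gives $\beta<2$. It also gives

$$\int_2^\infty z(\beta-1)_+\,dz\le\frac{0.023+0.244+0.003}{0.48}<\frac23 .$$

The first number bounds $\int_2^\infty ze^{-2z}dz$. The second bounds the integral of $-ze^{-z}(\cos z+\sin z)$ over $[3\pi/4,7\pi/4]$, computed from its primitive $e^{-z}[z\cos z+(\cos z-\sin z)/2]$. The third bounds $\sqrt2\int_{11\pi/4}^\infty ze^{-z}dz$. This proves Eq. (A3).

*Fixing the local statistics.* Fix $\Delta>0$, an integer $n$ and $\epsilon\in(0,1)$. Write $v_a$ for $v_s$ at $s=a\Delta$, with $a=1,\dots,n$, and set $\kappa_1=\sqrt{\Delta/2}$. Implied constants may depend on $\Delta,n,\epsilon$, but not on the state or the edges.

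Apply Eq. (12) to the statistics

$$\hat\Gamma_{ab}=\sum_iv_a(\omega_i)v_b(\omega_i),\qquad \sum_ie^{-\kappa_1d(\omega_i)},$$

each divided by $m^{2/3}$. Their mean squared gradients before division are $O(R)=O(m)$, so $T$ increases by $O(m^{-1/3})$. We again pass to a normalized piece whose ratio $F/T$ is smaller by at most a factor $1-o(1)$. Equation (A1) holds for this piece. On its support, each statistic is within $m^{2/3}$ of its mean, and the means are $O(m)$.

Define $\Gamma_{ab}=\int v_av_b\rho+\epsilon m\,\delta_{ab}$. For large $N$, everywhere on the support and for all $x\in\mathbb R^n$, $x_0\in\mathbb R$,

$$\sum_i\Big[\sum_ax_av_a(\omega_i)+x_0g_*(\omega_i)\Big]^2\le x^T\Gamma x+(1+\epsilon)Nx_0^2 .$$

Indeed, the cross term is $O(m)|x||x_0|\le\epsilon Nx_0^2+O(m^2/N)|x|^2$, and $m^2/N=o(m)$.

Set $\tilde v_a=\sum_b(\Gamma^{-1/2})_{ab}v_b$. The last display says that the $N\times(n+1)$ matrix with columns $\tilde v_a(\omega_i)$ and $g_*(\omega_i)/\sqrt{(1+\epsilon)N}$ has norm at most 1. Apply its transpose to $\nabla\psi$, integrate, and use Eq. (9). This gives

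$$\sum_a\|D_{\tilde v_a}\psi\|^2\le T-\frac{\rho_*^2}{(1+\epsilon)N}\le T-\frac{R^2}{m^2}+\epsilon T . \tag{A4}$$

*A matrix inequality.* Each $\tilde v_a$ takes a common value $p_a$ at all edges. Define the real matrices

$$J_{ab}=\mathrm{Re}\langle G_{\tilde v_a}\psi,G_{\tilde v_b}\psi\rangle,\qquad C_{ab}=\langle A_{\tilde v_a}A_{\tilde v_b}\rangle,\qquad B_{ab}=-\int\tilde v_a\tilde v_b''\rho .$$

By Eq. (7), the left side of Eq. (A4) equals $\mathrm{Tr}(J-B/2+C/4)$. Positivity of the joint Gram matrix gives $C\ge B^TJ^{-1}B/4$. Applying Eq. (6) to linear combinations of the $\tilde v_a$ gives $p^TJ^{-1}p\le4/F$. If $J$ is singular, add a positive multiple of the identity and let it tend to zero at the end.

We now use $\mathrm{Tr}(J+J^{-1}Z^2)\ge2\,\mathrm{Tr}Z$ for $Z\ge0$, together with $\mathrm{Tr}B\le\mathrm{Tr}\sqrt{BB^T}$. For every $\lambda>0$,

$$
\begin{aligned}
\sum_a\|D_{\tilde v_a}\psi\|^2+\frac\lambda{4F}
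&\ge\tfrac12\mathrm{Tr}\Big[\sqrt{BB^T+\lambda pp^T}-\sqrt{BB^T}\Big]\\
&=\frac1{2\pi}\int_0^\infty\ln\big[1+\lambda\,p^T(BB^T+s^2)^{-1}p\big]\,ds .
\end{aligned}\tag{A5}
$$

The equality follows from $\int_0^\infty\ln\frac{\alpha^2+s^2}{\alpha'^2+s^2}ds=\pi(\alpha-\alpha')$ for $\alpha,\alpha'\ge0$, and the determinant of a rank-one update.

*Evaluating the bound.* Let $x$ be the coefficient vector of $v_a$ in the basis $\tilde v_b$. Then $x\cdot p=1$ and $|x|^2=\int v_a^2\rho+\epsilon m$. Integration by parts gives

$$(B^Tx)_b=-\int v_a''\tilde v_b\,\rho-\int(v_a'\tilde v_b-v_a\tilde v_b')\,\rho' .$$

The Gram matrix of the $\tilde v_b$ in $L^2(\rho)$ is at most the identity. The first terms therefore form a vector of squared norm at most $\int v_a''^2\rho$. The second terms are $O(1)$ by Eq. (8), since $\tilde v_b$ and $\tilde v_b'$ are $O(m^{-1/2})e^{-\kappa_1d}$.

For $(a-1)\Delta\le s\le a\Delta$ and large $N$, the Cauchy-Schwarz inequality thus gives

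$$\big[p^T(BB^T+s^2)^{-1}p\big]^{-1}\le|B^Tx|^2+s^2|x|^2\le\rho_*I(s+\Delta)+2\epsilon(n\Delta)^2m .$$

Choose

$$s_*=\frac{8F^2}{27R^2},\qquad \lambda=2\sqrt2\,R\,s_*^{3/2},\qquad Y(s)=(s_*/s)^{3/2}.$$

The number $s_*$ lies in a fixed compact subset of $(0,\infty)$. Convexity gives $\ln(1+Y/t)\ge\ln(1+Y)-(t-1)Y/(1+Y)$ for $t>0$. After shifting $s$ by $\Delta$, the right side of Eq. (A5) is therefore at least

$$\frac1{2\pi}\int_\Delta^{n\Delta}\Big[\ln(1+Y)-\Big(\frac Qq-1+C'\epsilon\Big)\frac Y{1+Y}\Big]ds,$$

where $C'$ depends only on $\Delta$ and $n$.

Let $N\to\infty$, then $\epsilon\to0$, and finally $\Delta\to0$ with $n\Delta\to\infty$. Since $|Q/q-1|\le1$, the range of integration can be extended to $(0,\infty)$ with an error that vanishes uniformly. The first term gives $s_*/\sqrt3$.

For the second term, $Q-q=\sum_j[\beta(\kappa w_j)-1]$ and $ds=4\kappa\,d\kappa$. The weight $Y/(1+Y)$ decreases to zero, so it is a positive mixture of indicators of intervals starting at 0. Equation (A3) then gives $\int_0^\infty(Q-q)\frac{Y}{1+Y}\,ds\le0$.

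Combining this with Eq. (A4), and using $\lambda/4F=2s_*/(3\sqrt3)$, we obtain

$$T\ge\frac{R^2}{m^2}+\frac{8F^2}{81\sqrt3\,R^2}-o(1)\ge\frac{F}{c_*m}-o(1).$$

Because $T$ is bounded below, the claim follows.

## Appendix B: Probes that attain $c_*$

The construction is a ground state of Bogoliubov type [19] for the density fluctuations near the edges. Fix $w>0$, an integer $n$ and $\gamma_0>0$. Take

$$u^2=\gamma e^{-2\gamma|\omega|},\qquad \gamma=\gamma_0/\sqrt N,\qquad R=qN\gamma=\gamma_0m .$$

Place the edges symmetrically about zero with spacing $w$. Let $U$ be the union of the $q$ cells of width $w$ centered on them. Since $q/\sqrt N\to0$, we have $u^2=\gamma(1+o(1))$ uniformly on $U$.

*The state.* Let $h$ be the odd staircase with unit jumps. Let $z_0=\omega/w$ on $U$, and $z_0=h$ outside. For $j\ge1$, let $z_j=\sin[k_j(\omega-\nu_1)]/(\pi j)$ on $U$ and zero outside, where $k_j=2\pi j/w$. These functions are odd and continuous, and the Fourier series of the sawtooth gives $h=\sum_{j\ge0}z_j$.

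Put $r_0=1/w$ and $r_j=2/w$ for $j\ge1$. On each cell,

$$\int z_j'z_l'=r_j\delta_{jl}\quad(j,l\ge0),\qquad \int z_jz_l=\frac{r_j}{k_j^2}\,\delta_{jl}\quad(j,l\ge1).$$

With $Z_j=R^{-1/2}\sum_iz_j(\omega_i)$ and a meter coordinate $y$, define

$$\psi\propto\prod_iu(\omega_i)\,\Phi(Z_0-y,Z_1,\dots,Z_n),\qquad X=R^{-1/2}\sum_ih(\omega_i)-y .$$

Here $\Phi$ is a nondegenerate Gaussian, chosen below. Then $X=(Z_0-y)+Z_1+\dots+Z_n+Z_{\rm res}$, where $Z_{\rm res}$ collects the terms with $j>n$.

*The limit $N\to\infty$.* Under the product law $\prod_iu^2$, Lindeberg's theorem applies to $Z_1,\dots,Z_n,Z_{\rm res}$. They converge to independent centered Gaussians, with variances $r_j/k_j^2$ and $\varepsilon_n=\sum_{j>n}r_j/k_j^2$. Their fourth moments are bounded. In addition,

$$R^{-1}\sum_iz_j'(\omega_i)z_l'(\omega_i)\to r_j\delta_{jl}\ \text{ in }L^2,\qquad \mathbb E\Big|\gamma R^{-1/2}\sum_i\mathrm{sgn}(\omega_i)z_j'(\omega_i)\Big|=O(\gamma\sqrt R)\to0 .$$

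The second expression controls the cross term between $u'$ and $\partial_j\Phi$ in $T$. After integration over $y$, all coefficients built from $\Phi$ are bounded continuous functions of $Z_1,\dots,Z_n$, so we may pass to the limit.

Write the arguments of $\Phi$ as $\sqrt{2r_j}\,x_j$, and set $k_0=0$. Let $\phi\propto\Phi\exp(-\sum_jk_j^2x_j^2/2)$ be normalized. The limits are

$$T\to\gamma_0^2+E,\qquad \langle X^2\rangle\to V+\varepsilon_n,$$

where

$$E=\tfrac12\sum_{j=0}^n\big\langle-\partial_{x_j}^2+k_j^4x_j^2-k_j^2\big\rangle_\phi,\qquad V=2\Big\langle\Big(\sum_{j=0}^n\sqrt{r_j}\,x_j\Big)^2\Big\rangle_\phi .$$

The slope of $X$ is $R^{-1/2}\sum_k\rho(\nu_k)$. For $j\ge1$, $z_j$ vanishes at the edges. Fixing one photon at an edge thus replaces $Z_1,\dots,Z_n$ by the same statistics for $N-1$ photons, which have the same limit. Hence $\rho(\nu_k)=N\gamma(1+o(1))$ uniformly in $k$, and the slope is $\sqrt R\,(1+o(1))$.

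Choosing $\gamma_0=\sqrt E$, we get

$$\liminf\frac F{mT}\ge\frac1{2\sqrt E\,(V+\varepsilon_n)}. \tag{B1}$$

*The choice of $\Phi$.* Let $\phi\propto\exp(-x^TWx/2)$ be the ground state of $E+V/\sqrt2$. Its frequency matrix is

$$W=\big(W_0^2+2\sqrt2\,\mathbf r\mathbf r^T\big)^{1/2},\qquad W_0=\mathrm{diag}(k_j^2),\qquad \mathbf r=(\sqrt{r_j})_{j=0}^n .$$

Operator monotonicity gives $W\ge W_0$. If $(W-W_0)x=0$, then $x^T(W^2-W_0^2)x=0$, so $\mathbf r\cdot x=0$ and $(W-W_0)W_0x=0$. The kernel of $W-W_0$ is therefore invariant under $W_0$ and orthogonal to $\mathbf r$. The $k_j$ are distinct and no $r_j$ vanishes, so this kernel is trivial. Thus $\Phi\propto\exp[-x^T(W-W_0)x/2]$ is nondegenerate, as required.

The ground energy is $\frac12\mathrm{Tr}(W-W_0)$. Using the trace formula of Eq. (A5) and bounding the sum over $j\ge1$ by an integral,

$$
\begin{aligned}
E+\frac V{\sqrt2}&=\frac1{2\pi}\int_0^\infty\ln\Big[1+2\sqrt2\sum_{j=0}^n\frac{r_j}{k_j^4+s^2}\Big]ds\\
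&\le\frac1{2\pi}\int_0^\infty\ln\Big[1+s^{-3/2}+\frac{2\sqrt2}{ws^2}\Big]ds .
\end{aligned}
$$

The last integral tends to $1/\sqrt3$ as $w\to\infty$. The arithmetic-geometric mean inequality gives $E+V/\sqrt2\ge3(EV^2/8)^{1/3}$. Hence $EV^2\le8/(81\sqrt3)+o(1)$, uniformly in $n$, and $E$ is bounded.

Letting $n\to\infty$ and then $w\to\infty$ in Eq. (B1) gives $\liminf\sup F/(mT)\ge c_*$. Together with Appendix A, this proves Eq. (5). These probes also contain exactly $N$ photons, so their total count measures the energy optimally.
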